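\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}

\title{Bernstein's socks at large degree:\\ the optimal convergence exponent of Krivine--Vasilescu coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benavoli, Facchini and Zaffalon showed that Krivine--Vasilescu certificates of degree $d$ define a tractable theory of desirable gambles, in which two classical coins violate a Bell-type inequality at $d=2$. We determine how large such violations can be as $d$ grows, on a general compact semialgebraic possibility space. If the constraints have \L{}ojasiewicz exponent $\ell$, the violation is $O(d^{-1/\ell})$. For $\ell>2$ it is moreover $O(d^{-2/(\ell+2)+\varepsilon})$ for every $\varepsilon>0$. Both exponents are optimal in their range for every integer $\ell$. The best previous general bound was $O(d^{-1/(2\ell)})$. We also show that every infinite possibility space has entangled states of every large degree. In particular, the worst-case rate is exactly of order $1/d$ on every polytope of positive dimension.
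\end{abstract}

\section{Introduction}

In \cite{BFZ}, Benavoli, Facchini and Zaffalon study an agent who recognises a polynomial gamble as nonnegative only when it has a Krivine--Vasilescu certificate \cite{Kri,Vas} of degree $d$. Her consistency, called \emph{P-coherence}, can be checked by linear programming. The price is that she may hold \emph{entangled} beliefs, which no probability reproduces. They exhibit such beliefs for two coins at $d=2$. On the simplex the effect fades as $d\to\infty$ \cite{BFZ,BFZ22}.

The size of the effect is the error of the Krivine--Vasilescu (or Krivine--Stengle) hierarchy of linear programs. It is known to be $O(1/d)$ on the simplex \cite{PR} and on the hypercube \cite{dKL}. For general compact semialgebraic sets, the best bound we know is $O(d^{-1/(2\ell)})$, due to Heijmans-Kuryatnikova, Vera and Zuluaga \cite{HVZ}. Here $\ell$ is the \L{}ojasiewicz exponent of the constraints. For sum-of-squares certificates the optimal rate was recently found to be $d^{-2}$ up to logarithms, whatever $\ell$ is \cite{Opt,ZG}. Those upper bounds use squares, which our agent does not have.

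Our first aim is to improve the upper bound. We obtain $O(d^{-1/\ell})$ by updating through a partition of unity. For $\ell>2$ we go further, to $O(d^{-2/(\ell+2)+\varepsilon})$, by letting the agent postselect before she updates.

Our second aim is to show that these exponents cannot be improved. We construct entangled states that attain them for every integer $\ell$. Thus the dependence on $\ell$, which disappears for sums of squares, is unavoidable here. The results are summarised below.

\begin{center}
\begin{tabular}{llll}
\hline
& upper bound in \cite{HVZ} & new upper bound & new lower bound\\
\hline
$\ell=1$ & $d^{-1/2}$ & $d^{-1}$ & $d^{-1}$, on every infinite space\\
$\ell=2$ & $d^{-1/4}$ & $d^{-1/2}$ & $d^{-1/2}$, on an example in $\R^3$\\
$\ell=3,4,\dots$ & $d^{-1/(2\ell)}$ & $d^{-2/(\ell+2)+\varepsilon}$ & $d^{-2/(\ell+2)}$, on an example in $\R^3$\\
\hline
\end{tabular}
\end{center}

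The proofs are collected in the appendix.

\section{P-coherence with Krivine--Vasilescu certificates}\label{sec:set}

\subsection{States and Bell inequalities}

Let $\Omega=\{x\in\R^n: c_j(x)\ge0,\ j=1,\dots,m\}$ be nonempty and compact. The polynomials $c_j$ form its \emph{description}. We write $|\cdot|$ and $\dist$ for the maximum norm and its distance, and $\|p\|$ for the sum of the absolute values of the coefficients of a polynomial $p$. We make the standard assumption under which the hierarchy converges, as does \cite{HVZ}.

\begin{assumption}\label{ass}
We have $c_j\le1$ on $\Omega$, and $1,c_1,\dots,c_m$ generate the algebra $\R[x]$.
\end{assumption}

Let $\Sigma_d$ be the convex cone generated by the products of at most $d$ factors taken from the $c_j$ and the $1-c_j$. The empty product is $1$. The gambles are the elements of its linear span $\mathcal L_d$. Every polynomial lies in $\mathcal L_d$ for large $d$. The identity
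\[
1-f_1\cdots f_k=\sum_{i}f_1\cdots f_{i-1}(1-f_i)
\]
shows that every gamble enters $\Sigma_d$ after adding a constant. This is the pullup property of \cite{BFZ}.

A \emph{state of degree $d$} is a linear functional $L$ on $\mathcal L_d$ with $L(1)=1$ and $L\ge0$ on $\Sigma_d$. It is \emph{entangled} if it is not the expectation of a probability on $\Omega$. Every probability satisfies the Bell-type inequality $\E q\ge\min_\Omega q$. By linear programming duality, the largest violation of this inequality is
\[
\Delta_d(q):=\min_\Omega q-\min_L L(q)=\min_\Omega q-\max\{\lambda:q-\lambda\in\Sigma_d\}.
\]

\begin{example}
Let $\theta_1,\dots,\theta_4$ be the probabilities of the four outcomes of two coins. The inequality of \cite{BFZ} concerns, up to sign and a constant, the gamble
\[
q=\theta_2^2-\theta_2\theta_3+\theta_3^2+\theta_1\theta_2+\theta_1\theta_4+\theta_3\theta_4 .
\]
Its minimum is $0$, and $(\theta_1+\dots+\theta_4)q$ has nonnegative coefficients. Hence $\Delta_3(q)=0$, and other gambles are needed to detect entanglement beyond degree $2$.
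\end{example}

\subsection{The size of a violation}

\begin{definition}
A number $\ell\ge1$ is an \emph{exponent} of the description if on every compact subset of $\R^n$ there is a constant $C$ such that
\begin{equation}\label{eq:loj}
\dist(x,\Omega)^\ell\le C\max\{0,-c_1(x),\dots,-c_m(x)\}.
\end{equation}
\end{definition}

An exponent always exists, by \L{}ojasiewicz's inequality \cite{BCR}. One can take $\ell=1$ for affine constraints \cite{Hof}, and under the Mangasarian--Fromovitz constraint qualification \cite{Rob}. Put
\[
\gamma(\ell)=\max\Big\{\frac1\ell,\ \frac2{\ell+2}\Big\}.
\]

\begin{theorem}\label{thm:main}
Let $\ell$ be an exponent of the description and let $D\in\mathbb N$. Take $\varepsilon=0$ if $\ell\le2$, and any $\varepsilon>0$ otherwise. There is a constant $C$ such that, for all large $d$ and all $q$ of degree at most $D$,
\[
\Delta_d(q)\le C\|q\|\,d^{-\gamma(\ell)+\varepsilon}.
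\]
Conversely, for every integer $\ell\ge1$ there are a description with least exponent $\ell$, a polynomial $q$ and $c>0$ such that $\Delta_d(q)\ge c\,d^{-\gamma(\ell)}$ for all large $d$.
\end{theorem}

The theorem follows from Propositions \ref{p:half}, \ref{p:post}, \ref{p:arc} and \ref{p:sing}. It can also be read as a degree bound. Suppose $\deg q\le D$, $\|q\|\le1$ and $q\ge\lambda>0$ on $\Omega$. Then $q$ has a certificate of degree $O(\lambda^{-\ell})$, and of degree $\lambda^{-1-\ell/2-o(1)}$ if $\ell>2$. The bound of \cite{HVZ} is $O(\lambda^{-2\ell})$.

\section{The return to classical probability}\label{sec:up}

\subsection{States as exchangeable tosses}

By pullup we may rescale $x$ so that $1\pm x_i\in\Sigma_{d_0}$ for a fixed $d_0$. Let $N$ be the largest even integer with $nd_0N+1\le d$, so that $N$ is of order $d$. Every state of degree $d$ satisfies
\begin{equation}\label{eq:pos}
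L\Big(f\prod_i(1+x_i)^{\alpha_i}(1-x_i)^{\beta_i}\Big)\ge0
\qquad\text{for } f\in\{1,c_j,1-c_j\},\ \alpha_i+\beta_i\le N .
\end{equation}
The next lemma is the familiar link between Bernstein polynomials and finite exchangeability \cite{DF,dCQM}.

\begin{lemma}\label{l:toss}
Let $z_1,\dots,z_K$ be rational functions, and let $M_1,\dots,M_K\ge M\ge D$ be integers. For an array of signs $\xi=(\xi_{ir})_{i\le K,\,r\le M_i}$ put $\pi_\xi=\prod_{i,r}(1+\xi_{ir}z_i)/2$, and let $Z(\xi)$ be its vector of row means. For every polynomial $p$ of degree at most $D$ there is a function $U_p$ with
\[
p(z)=\sum_\xi U_p(\xi)\pi_\xi,\qquad |U_p|\le\|p\|,\qquad |U_p-p(Z)|\le D^2\|p\|/M .
\]
If $L$ is linear, $L(1)=1$ and all $L(\pi_\xi)\ge0$, then $\Prob(\xi)=L(\pi_\xi)$ is a probability. It is invariant under permutations within each row, and $L(p(z))=\E U_p$.
\end{lemma}

We call this \emph{tossing} $z_i$ a total of $M_i$ times. By \eqref{eq:pos}, a state allows $N$ tosses of each $x_i$.

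\subsection{Updating on half of the tosses}

The observed frequencies fluctuate by about $N^{-1/2}$, and may violate the constraints by that amount. We use the \emph{posterior mean} after half of the tosses instead. Its violation is controlled by the posterior variance, which is $O(1/N)$ on average.

\begin{proposition}\label{p:half}
For all large $d$ and every state $L$ of degree $d$, there is a probability $\mu$ on $\Omega$ such that $|L(q)-\E_\mu q|\le C\|q\|d^{-1/\ell}$ whenever $\deg q\le D$. The constant depends only on the description, $\ell$ and $D$.
\end{proposition}

Rounding by conditioning is an established idea \cite{BRS,BH}. For a recent constrained de Finetti theorem, with rate $d^{-1/2}$, see \cite{Zei}.

\subsection{Postselection}

Observing a bias of size $1/r$ takes about $r^2$ tosses. An agent who may discard unwanted outcomes needs only about $r$, because she can compare ``all heads'' with ``all tails''. Discarding outcomes is legitimate here: it multiplies the state by a certified nonnegative gamble, which preserves the constraints.

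\begin{proposition}\label{p:post}
If $\ell\ge2$ and $\varepsilon>0$, then Proposition \ref{p:half} holds with $d^{-2/(\ell+2)+\varepsilon}$ in place of $d^{-1/\ell}$, and with $C$ depending also on $\varepsilon$.
\end{proposition}

The exponent arises as follows. A window of width $\rho$ can be examined about $d\rho^2$ times. Postselection therefore resolves distances of about $\rho/(d\rho^2)$ inside it. At that resolution the constraints are linear up to an error $(d\rho)^{-2}$. If the window is at distance $\rho$ from $\Omega$, they are violated by about $\rho^\ell$. So Farkas' lemma excludes the window once $\rho^\ell\gg(d\rho)^{-2}$.

The difficulty is that postselection changes the state. It must be done before any observation, for all locations that may turn out to matter, and the costs add up. We show that $d^{O(\delta)}$ curved boxes suffice, for any $\delta>0$.

The one-variable saving is behind Curtiss' bound on multipliers that give nonnegative coefficients \cite{Cur}. Rational functions as postselected probabilities appear in \cite{MP,Aar}. Our control of derivatives on semialgebraic cells follows the method of Yomdin and Gromov \cite{Gro}.

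\subsection{Lower previsions}

For a finite set $\mathcal G$ of polynomial assessments, let
\[
\underline E_d(q)=\sup\Big\{\lambda: q-\lambda-\sum_{g\in\mathcal G}\lambda_gg\in\Sigma_d,\ \lambda_g\ge0\Big\}.
\]
Let $\underline E(q)$ be the classical lower prevision, obtained by replacing $\Sigma_d$ with all gambles nonnegative on $\Omega$.

\begin{corollary}\label{c:prev}
Suppose that some probability $\mu_0$ on $\Omega$ has $\E_{\mu_0}g>0$ for all $g\in\mathcal G$. Then $0\le\underline E(q)-\underline E_d(q)=O(d^{-\gamma(\ell)+\varepsilon})$, with $\varepsilon$ as in Theorem \ref{thm:main}.
\end{corollary}

\section{Entanglement at every degree}\label{sec:low}

\subsection{A Bell inequality on every infinite space}

Minimisers in the interior are a known obstruction to exactness of these linear programs \cite{Las}. On an interval, a gap of order $1/d$ reflects the negative correlation of draws without replacement \cite{DF}. The same gap occurs for every description of every infinite $\Omega$.

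\begin{proposition}\label{p:arc}
If $\Omega$ is infinite, there are $a\in\Omega$, an index $i$ and $c>0$ such that $\Delta_d((x_i-a_i)^2)\ge c/d$ for all large $d$.
\end{proposition}

When $\ell=1$, this matches Proposition \ref{p:half} on each individual space.

\subsection{Larger violations at singular points}

Fix an integer $\ell\ge2$ and put $\beta=2^{-\ell}/400$. Describe $\Omega\subset\R^3$ by the ten polynomials
\begin{equation}\label{eq:ex}
\frac{1\pm(t+u)}2,\qquad\frac{1\pm u}2,\qquad\frac{1\pm v}2,\qquad\pm tv,\qquad\pm(u^2+\beta^2t^\ell-v^2).
\end{equation}
Each has maximum $1$ or $0$ on $\Omega$. So both Assumption \ref{ass} and the normalisation used in \cite{BFZ} hold. A point of $\Omega$ with $t>0$ would have $v=0$ and $u^2+\beta^2t^\ell=0$, which is impossible. Hence every probability satisfies $\E t\le0$.

\begin{proposition}\label{p:sing}
The least exponent of \eqref{eq:ex} is $\ell$. For all large $d$ there is a state of degree $d$ with
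\[
L(t)\ge\tfrac1{30}(10d)^{-2/(\ell+2)}.
\]
\end{proposition}

The state has two parts. The first is an integral over complex solutions of the two equations, and imitates a Gaussian with positive mean and negative variance. The second is supported on four points of $\Omega$, and dominates on every certificate where the first is negative.

\section{Conclusions}

For every integer \L{}ojasiewicz exponent $\ell$, the worst-case convergence exponent of Krivine--Vasilescu coherence is $\max\{1/\ell,2/(\ell+2)\}$. For $\ell=1,2$ the bounds match up to constants. For $\ell>2$ we do not know whether the factor $d^{\varepsilon}$ can be removed, and for non-integer $\ell$ we do not prove optimality. The description is fixed throughout, and we have not tried to control how the constants depend on it.

\appendix
\section{Technicalities}

\subsection{Proofs of Section \ref{sec:up}: tossing and updating}

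\begin{proof}[Proof of Lemma \ref{l:toss}]
By linearity, let $p=z^\alpha$. Define $U_p$ as the average of the products of $\alpha_i$ distinct entries from each row $i$. The identities $\sum_\xi\pi_\xi=1$ and $\sum_\xi U_p(\xi)\pi_\xi=z^\alpha$ follow by summing over each sign separately. The number $Z^\alpha$ is the same average with repeated entries allowed. A repetition has probability at most $D^2/(2M)$, so $|U_p-Z^\alpha|\le D^2/M$. The remaining claims are immediate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:half}]
Toss each $x_i$ a total of $N=2M$ times. Let $\omega$ be the outcome of the first $M$ tosses of all rows. Let $Y'$ and $Y$ be the vectors of means of the first and second halves. Exchangeability gives
\[
\E(Y_i-Y_i')^2=\frac2M\big(1-\E\xi_{i1}\xi_{i2}\big)\le\frac4M .
\]
For $\Prob(\omega)>0$ put $a_\omega=\E[Y\mid\omega]\in[-1,1]^n$ and $V_\omega=\sum_i\operatorname{Var}(Y_i\mid\omega)$. The conditional mean minimises the squared error, and $Y'$ is a function of $\omega$. Hence $\E V_\omega\le4n/M$.

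The updated functional $L_\omega(p)=L(\pi_\omega p)/L(\pi_\omega)$ generates the conditional law of the second half. Lemma \ref{l:toss} and Taylor's formula at $a_\omega$, whose linear term has conditional mean zero, give
\[
|L_\omega(c_j)-c_j(a_\omega)|\le C(V_\omega+1/M).
\]
By \eqref{eq:pos}, $L_\omega(c_j)\ge0$. So \eqref{eq:loj} and Jensen's inequality yield
\[
\E\dist(a_\omega,\Omega)\le C\,\E(V_\omega+1/M)^{1/\ell}\le CM^{-1/\ell}.
\]
In the same way,
\[
|L(q)-\E q(a_\omega)|\le|L(q)-\E q(Y)|+C\|q\|\E V_\omega\le C\|q\|/M .
\]
Take for $\mu$ the law of a point of $\Omega$ nearest to $a_\omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:prev}]
The first inequality is clear. By duality, $\underline E_d(q)=L(q)$ for a state with $L\ge0$ on $\mathcal G$. Put $e=d^{-\gamma(\ell)+\varepsilon}$, where we may assume $\varepsilon<\gamma(\ell)$. Proposition \ref{p:half} or \ref{p:post} gives $\mu$ with $\E_\mu g\ge-Ce$ on $\mathcal G$ and $\E_\mu q\le L(q)+Ce$. Mixing in $\mu_0$ with weight $O(e)$ makes the expectation of every $g\in\mathcal G$ nonnegative, and changes that of $q$ by $O(e)$.
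\end{proof}

\subsection{Proofs of Section \ref{sec:up}: postselection}

This subsection proves Proposition \ref{p:post}. Fix $\delta>0$ with $(3n+14)\delta<1/2$, and an integer $A\ge2n/\delta$. Define $\rho$ by
\[
\rho^{1+\ell/2}=N^{-1+(3n+14)\delta}.
\]
Then $\rho\to0$ and $\rho\ge N^{-1/2}$. Put
\[
T=\rho^{1-\ell/2}N^{3\delta},\qquad r_0=\rho^{\ell/2}N^{-\delta},\qquad \eta=N^{-3\delta},\qquad \theta_j=N^{-\delta A^{j-n}}\quad(0\le j\le n).
\]
Thus $\theta_{j+1}=\theta_j^A$ and $\theta_n=N^{-\delta}$. By \eqref{eq:loj}, choose $\tau=\rho^\ell/C$ so that
\begin{equation}\label{eq:tau}
x\in[-2,2]^n,\quad\dist(x,\Omega)\ge\rho\quad\Longrightarrow\quad\min_jc_j(x)\le-2\tau .
\end{equation}
Note that $r_0=o(\rho)$ and $r_0^2=o(\tau)$.

Throughout, $N$ is large. The word ``bounded'' and the symbols $C,O,o$ refer to bounds that depend only on the description, $\ell$, $\delta$ and $A$. We use Hoeffding's inequality \cite{Hoe}: the mean of $r$ signs drawn without replacement differs from the population mean by at least $h$ with probability at most $2e^{-rh^2/2}$. It applies to an exchangeable row after conditioning on its sum.

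Toss each $x_i$ a total of $N$ times, and let $X$ be the vector of means. We shall prove that
\begin{equation}\label{eq:claim}
a\in[-1,1]^n,\quad\dist(a,\Omega)\ge8\rho\quad\Longrightarrow\quad\Prob(|X-a|\le\rho/2)\le N^{-n-1}.
\end{equation}
The set of such $a$ is covered by $O(\rho^{-n})$ cubes of radius $\rho/2$ centred in it. Hence \eqref{eq:claim} gives $\E\dist(X,\Omega)=O(\rho)$. Let $\mu$ be the law of a point of $\Omega$ nearest to $X$. By Lemma \ref{l:toss}, the proposition then follows on taking $\delta$ small.

Suppose from now on that \eqref{eq:claim} fails at some $a$.

\paragraph{Step 1: a window around $a$.}
Let $b=\lceil N^\delta\rho^{-2}\rceil$. Let $\chi_i:\R\to[0,1]$ equal $1$ within $\rho$ of $a_i$, vanish beyond $2\rho$, and be linear in between. Let $Y_b$ be the mean of $b$ \emph{independent} signs of mean $x_i$, and define the polynomials in $x_i$
\[
s_i=\E\chi_i(Y_b),\qquad\sigma_i=2s_i-1,\qquad t_i=\frac{(x_i-a_i)s_i}{3\rho}.
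\]
Each of $1\pm\sigma_i$ and $1\pm t_i$ is a nonnegative combination of products of at most $b+1$ factors $1\pm x_i$. This is clear for $\sigma_i$. For $t_i$, use one more independent sign $\xi$ to write $(x_i-a_i)s_i=\E[\chi_i(Y_b)(\xi-a_i)]$. Given $Y_{b+1}=y$, the conditional expectation does not depend on $x_i$, and differs from $\chi_i(y)(y-a_i)$ by at most $4/(b\rho)\le\rho$. So the Bernstein coefficients of $t_i$ lie in $[-1,1]$.

Let $\cK_\kappa$ be the cone generated by the products of at most $\kappa$ factors from the $1\pm\sigma_i$ and $1\pm t_i$. By \eqref{eq:pos},
\begin{equation}\label{eq:budget}
L(fF)\ge0\qquad\text{for }f\in\{1,c_j,1-c_j\},\ F\in\cK_\kappa,\ \kappa(b+1)\le N .
\end{equation}
For an integer $K\le N/b$, the number $L(\prod_is_i^K)$ is the expected product of the $\chi_i$ at the means of $K$ disjoint blocks of length $b$ in each row. Given $X$, all these means are within $\rho/2$ of their row mean, except with probability $2nNe^{-N^\delta/8}$. Since \eqref{eq:claim} fails,
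\begin{equation}\label{eq:mass}
L\Big(\prod_is_i^K\Big)\ge\tfrac12N^{-n-1}.
\end{equation}

\paragraph{Step 2: magnifying by postselection.}
A \emph{coin of cost $\kappa$} is a rational function with a chosen representation $z=P/Q$ such that
\[
Q+P,\quad Q-P,\quad1-Q,\quad Q-e^{-\kappa}\ \in\ \cK_\kappa .
\]
One may think of $Q$ as the probability that a toss is not discarded. The functions $1,\sigma_i,t_i$ are coins of cost $1$, with $Q=1$.

If $z_1,z_2$ are coins and $|\lambda_1|+|\lambda_2|\le1$, then $\lambda_1z_1+\lambda_2z_2$ and $z_1z_2$ are coins with denominator $Q_1Q_2$, and the costs add. For the product, use
\[
2(Q_1Q_2\pm P_1P_2)=(Q_1+P_1)(Q_2\pm P_2)+(Q_1-P_1)(Q_2\mp P_2).
\]

A \emph{reading} of a finite family of coins assigns a number $\hat z\in[-1,1]$ to each coin, so that
\begin{equation}\label{eq:read}
F(z)=0\text{ in }\R(x)\quad\Longrightarrow\quad F(\hat z)=O(\eta\|F\|)
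\end{equation}
for polynomials $F$ of bounded degree. We shall construct a reading in Step 4.

A \emph{coordinate of cost $\kappa$} is a quotient $u=p(z)/q(z)$, where $p,q$ have bounded degree and norm, and involve boundedly many coins of cost at most $\kappa$. It is \emph{legible} for a reading if $|q(\hat z)|\ge1/C$. We then put $\hat u=p(\hat z)/q(\hat z)$. A polynomial of bounded degree and norm in boundedly many coordinates is again a coordinate. It is legible if they are, and its value is the same polynomial in their values.

\begin{lemma}\label{l:zoom}
Let $u$ be a coordinate of cost $\kappa\ge1$, and let $1\le r\le N^{2\delta}$. After adding four coins, one can write $ru$ as a coordinate of cost $O(r\kappa)$ with the following property. For every reading of the enlarged family, if $u$ is legible and $r\hat u=O(1)$, then $ru$ is legible and has value $r\hat u+O(r\eta)$.
\end{lemma}

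\begin{proof}
We may assume that $r$ is an integer, since a factor $r/\lceil r\rceil$ can be put in the numerator. Scale $p$ and $q$ so that $\|p\|\le1$. Then $p(z)=P/Q$ is a coin of cost $O(\kappa)$. Put $\alpha=(Q+P)/2$ and $\beta=(Q-P)/2$, and let $F_1=\alpha^r$, $F_2=\beta^r$,
\[
F_3=\frac{\alpha+\beta}{r^2}\sum_{i=0}^{r-1}(i+1)\alpha^i\beta^{r-1-i},\qquad
F_4=\frac{\alpha+\beta}{r^2}\sum_{i=0}^{r-1}(r-1-i)\alpha^i\beta^{r-1-i}.
\]
Their sum $W$ is a form of degree $r$ in $\alpha,\beta$ with all coefficients in $[1/r,2]$. So $W/2$ lies coefficientwise between $(\alpha+\beta)^r/(r2^{r+1})$ and $(\alpha+\beta)^r=Q^r$. With $f_k=F_k/W$, it follows that the four functions $2f_k-1$ are coins of cost $O(r\kappa)$, with denominator $W/2$.

Put $s=f_3+f_4$. Telescoping gives
\[
f_1+f_2+s=1,\qquad f_1-f_2=rps,\qquad f_1=\tfrac12(1-p)s+rpf_3 .
\]
We represent $ru$ as $(f_1-f_2)/(sq)$. For a reading as in the statement, $rp(\hat z)=O(1)$ and $0\le\hat f_3\le\hat s$. The three identities hold for the reading up to $O(r\eta)=o(1)$. The last two give $\hat f_1,\hat f_2\le C\hat s+o(1)$. The first then gives $\hat s\ge1/C$, and the second gives the stated value.
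\end{proof}

\paragraph{Step 3: a small tree of charts.}
The \emph{complexity} of a semialgebraic set is the number and the degrees of the polynomials that define it. No bound on their coefficients is implied.

\begin{lemma}\label{l:cell}
Let $0<\theta\le1$.
\begin{enumerate}
\item[(a)] Let $B\subset\R^{j+1}$ be a closed semialgebraic set with empty interior and bounded complexity. There is a set $B'\subset\R^j$ of the same kind, independent of $\theta$, with the following property. Over every open cube of radius $\theta/2$ that misses $B'$, the set $B\cap(\R^j\times[-2,2])$ is a union of boundedly many graphs of analytic functions $\varphi$. On the concentric cube of radius $\theta/4$, they satisfy $|\partial^\alpha\varphi|\le C\theta^{-|\alpha|}$ for $|\alpha|\le A$.
\item[(b)] Let $p$ be a polynomial of bounded degree. If $p$ and each of its first derivatives have constant sign on the open cube of radius $\theta/2$ about $w$, then $\|p(w+\theta^2\,\cdot\,)-p(w)\|\le C\theta|p(w)|$.
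\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a cylindrical decomposition into Nash cells adapted to $B\cap(\R^j\times[-2,2])$ \cite{BCR}. Over an open cell of $\R^j$ this set consists of graphs, because its interior is empty. Refine the decomposition of $\R^j$ so that the derivatives of these functions, up to order $A+1$, have constant sign on each open cell. The number and complexity of the cells remain bounded. Let $B'$ be the complement of the union of the open cells. A cube that misses $B'$ lies in a single cell.

If $\partial_i^2F$ has constant sign on a cube, then $\partial_iF$ is monotone in the $i$th variable. By the mean value theorem, $|\partial_iF|\le2\sup|F|/h$ at distance more than $h$ from the boundary. Apply this at most $A$ times, with $h=\theta/(5A)$, starting from $|\varphi|\le2$.

(b) The function $|p|$ is monotone in each variable. So $|p|\le|p(w)|$ on a cube of side $\theta/2$ with vertex $w$. Equivalence of norms on polynomials of bounded degree gives $\theta^{|\alpha|}|\partial^\alpha p(w)|\le C|p(w)|$ for all $\alpha$. Now use Taylor's formula.
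\end{proof}

We build a tree that depends on $a$ and $N$, but not on any reading. A \emph{node} consists of coordinates $u_1,\dots,u_n$, numbers $\kappa_1,\dots,\kappa_n,\Lambda\ge1$, and a polynomial map $\Psi$ of bounded degree and norm, such that
\begin{equation}\label{eq:node}
x=a+6\rho\Psi(u),\qquad u_i\text{ has cost }O(\kappa_i),\qquad\|\partial_i\Psi\|=O(\Lambda/\kappa_i),\qquad\Lambda^{A/2}\le\prod_i\kappa_i .
\end{equation}
The implied constants may grow with the depth, which we bound below independently of them. At the root, $u_i=t_i/(1+\sigma_i)$, the map $\Psi$ is the identity, and $\kappa_i=\Lambda=1$.

Given a node, reorder its coordinates so that $\kappa_1\le\dots\le\kappa_n$. Let $k$ be the number of indices with $\kappa_i\le T$. For $y\in\R^k$ put $x^\circ(y)=a+6\rho\Psi(y,0)$, and consider the linear inequalities in $\nu\in\R^n$
\begin{equation}\label{eq:lin}
c_j(x^\circ(y))+\nabla c_j(x^\circ(y))\cdot\nu+\tau\ge0\quad(j\le m),\qquad r_0\pm\nu_i\ge0\quad(i\le n).
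\end{equation}
The minors of the augmented matrix of \eqref{eq:lin} are polynomials in $y$ of bounded degree. Among these minors and their first derivatives, take those that are not identically zero. Let $B_k\subset\R^k$ be the union of their zero sets. Define $B_j=B_{j+1}'$ for $j=k-1,\dots,0$ by Lemma \ref{l:cell}(a). In particular $B_0=\emptyset$.

For each $0\le j\le k$, write $\theta=\theta_j$ and fix a $\theta^2/2$-net of $[-1,1]^j$ with $O(\theta^{-2j})$ points. For each net point $w$ whose open cube of radius $\theta/2$ misses $B_j$, use Lemma \ref{l:zoom} to form the coordinates
\[
v_i=(u_i-w_i)/\theta^2\qquad(i\le j).
\]
\begin{itemize}
\item If $j=k$, attach a \emph{leaf} with coordinates $v_1,\dots,v_k,u_{k+1},\dots,u_n$.
\item If $j<k$, attach a child node for each graph $\varphi$ of $B_{j+1}$ given by Lemma \ref{l:cell}(a) over that cube. Let $\Gamma$ be the Taylor polynomial of degree $A-1$ of $v\mapsto\varphi(w+\theta^2v)$ at $0$. It has bounded norm, and error $O(\theta^A)$ on $[-1,1]^j$. Use Lemma \ref{l:zoom} to form
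\[
v_{j+1}=\big(u_{j+1}-\Gamma(v_1,\dots,v_j)\big)/\theta^{A-2},
\]
and put $v_i=u_i$ for $i>j+1$. The new $\Psi$ is obtained by substitution. Multiply $\kappa_1,\dots,\kappa_j$ and $\Lambda$ by $\theta^{-2}$, and multiply $\kappa_{j+1}$ by $\theta^{-A}$.
\end{itemize}

We check \eqref{eq:node} for a child, writing $\kappa_i,\Lambda$ for the values at the parent. For $i\le j$ the cost of $v_i$ is $O(\theta^{-2}\kappa_i)$. Since the $\kappa_i$ are ordered, the cost of $v_{j+1}$ is $O(\theta^{2-A}\theta^{-2}\kappa_{j+1})$. The derivative of the new map in $v_i$, $i\le j$, has norm
\[
O(\theta^2\Lambda/\kappa_i+\Lambda/\kappa_{j+1})=O(\Lambda/\kappa_i).
\]
The derivative in $v_{j+1}$ has norm $O(\theta^{A-2}\Lambda/\kappa_{j+1})$. These are the required bounds, and the other derivatives grow by at most a bounded factor. Finally, $\Lambda^{A/2}$ is multiplied by $\theta^{-A}$, and $\prod_i\kappa_i$ by at least $\theta^{-A}$.

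Next we bound the size of the tree. A number $\kappa_i$ changes only while it is at most $T$, and then by a factor at most $N^\delta$. Hence at every node
\[
\kappa_i\le TN^\delta\le N,\qquad\Lambda\le N^{2n/A}\le N^\delta .
\]
Each step multiplies $\prod_i\kappa_i$ by at least $1/\theta_1$, so the depth of a node is at most $nA^{n-1}/\delta$. There are thus boundedly many sequences of indices $j$ along paths. Each sequence accounts for $O(\Lambda^n)=O(N^{n\delta})$ nodes, and each node has $O(N^{2n\delta})$ leaves. Altogether the tree uses $O(N^{3n\delta})$ coins, each of cost $O(TN^{2\delta})$.

\paragraph{Step 4: one observation of all the coins.}
Let $M=\lceil N^{7\delta}\rceil$. Let $\Theta$ be $2M$ times the sum of the costs of all coins in the tree, rounded up. Then
\[
\Theta(b+1)=O\big(\rho^{-1-\ell/2}N^{(3n+13)\delta}\big)=O(N^{1-\delta}).
\]
So \eqref{eq:budget} applies to $\cK_{C\Theta}$ for any fixed $C$. This covers every use of positivity below.

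Put $K=4\Theta$. Let $M_z=K$ for the coins $\sigma_i$, and $M_z=M$ for all other coins $z=P_z/Q_z$. Define
\[
\Pi=\prod_is_i^K\prod_zQ_z^{2M_z},\qquad L^*(F)=L(\Pi F)/L(\Pi).
\]
The functional $L^*$ is defined on those rational functions $F$ for which $\Pi F\in\mathcal L_d$. Recall that $Q_z=1$ for $z=\sigma_i$. The definition of a coin and \eqref{eq:mass} give $L(\Pi)\ge\frac12e^{-\Theta}N^{-n-1}$. Under $L^*$ we may toss each coin $z$ a total of $2M_z$ times. Split each row into two halves. We show that two events are very unlikely.

The first event is that the two half-means of some row differ by more than $\eta$. Since $M\eta^2\ge N^\delta$, Hoeffding's inequality bounds its probability by $O(N^{3n\delta}e^{-N^\delta/8})$.

The second event is that the first half-mean of some $\sigma_i$ is at most $0$. Fix $i$, and let $G_i\in\cK_K$ be the sum of the $\pi_\xi$ over such outcomes of $K$ tosses of $\sigma_i$. The factors of $\Pi$ and their complements to $1$ lie in our cones, so
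\[
L(\Pi G_i)\le L(s_i^KG_i)\le2^{-K/2}.
\]
For the last inequality, toss $\sigma_i$ a total of $2K$ times under $L$. Given that there are at least $K/2$ negative signs, they all fall in the second half with probability at most $2^{-K/2}$. Thus $L^*(G_i)\le2N^{n+1}(e/4)^\Theta$.

The union of the two events therefore has probability at most $\zeta:=\exp(-N^{\delta/2})$. Choose an outcome $\omega$ of the first halves, of positive probability, given which the union still has probability at most $\zeta$. Let $\hat z$ be its vector of means. The second event is determined by $\omega$, so $\hat\sigma_i>0$ for all $i$.

Put $L'(F)=L^*(\pi_\omega F)/L^*(\pi_\omega)$, and apply Lemma \ref{l:toss} to the second halves. For $F$ of bounded degree, $U_F=F(\hat z)+O(\eta\|F\|)$ outside an event of conditional probability at most $\zeta$. Also $0\le L'(c_j\pi_\xi)\le L'(\pi_\xi)$ by \eqref{eq:budget}. Consequently
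\begin{align}
L'(F(z))&=F(\hat z)+O(\eta\|F\|),\label{eq:o1}\\
L'(c_jF(z))&\ge-\zeta\|F\|\qquad\text{if }F(\hat z)\ge\|F\|/C.\label{eq:o2}
\end{align}
By \eqref{eq:o1}, $\hat z$ is a reading.

\paragraph{Step 5: the reading selects a leaf.}
Call a node or leaf \emph{reached} if all its coordinates are legible with values in $[-1,1]$. The root is reached because $\hat\sigma_i>0$.

At a reached node, let $j\le k$ be the largest index with $\dist((\hat u_1,\dots,\hat u_j),B_j)\ge\theta_j$. It exists because $B_0=\emptyset$. Put $\theta=\theta_j$, and choose a net point $w$ within $\theta^2/2$ of $(\hat u_1,\dots,\hat u_j)$. Its cube of radius $\theta/2$ misses $B_j$. By Lemma \ref{l:zoom}, the coordinates $v_i$, $i\le j$, are legible and
\[
\hat v_i=(\hat u_i-w_i)/\theta^2+O(\eta\theta^{-2})\in[-1,1].
\]
If $j=k$, we have reached a leaf.

Otherwise $(\hat u_1,\dots,\hat u_{j+1})$ is within $\theta^A$ of a point of $B_{j+1}$. That point lies on one of the graphs $\varphi$, and $|\nabla\varphi|=O(1/\theta)$. For the corresponding child,
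\[
\hat u_{j+1}-\Gamma(\hat v_1,\dots,\hat v_j)=O(\theta^{A-1}+\eta\theta^{-2})=o(\theta^{A-2}),
\]
because $\theta^A\ge N^{-\delta}$. By Lemma \ref{l:zoom}, this child is reached. Since the depth is bounded, we eventually reach a leaf.

\paragraph{Step 6: the contradiction.}
Consider this leaf, its net point $w$, its scale $\theta=\theta_k$, and the data $u,\Psi,\Lambda$ of its parent. The root coordinates equal $\Psi(u)$, so \eqref{eq:read} gives $|\Psi(\hat u)|\le1+o(1)$. By \eqref{eq:node},
\[
|\Psi(w,0)-\Psi(\hat u)|=O(\theta^2+\Lambda/T)=o(1).
\]
Hence for $|\nu|\le r_0$ the point $x^\circ(w)+\nu$ is within $7\rho$ of $a$, and so at distance at least $\rho$ from $\Omega$. By \eqref{eq:tau} and $r_0^2=o(\tau)$, the system \eqref{eq:lin} is infeasible at $y=w$.

By Farkas' lemma and Carath\'eodory's theorem, some set $I$ of rows, linearly independent at $w$, has a positive combination equal to the constant $-1$. The linear parts of these rows have rank $|I|-1$ at $w$. Since $w\notin B_k$, every minor that vanishes at $w$ vanishes identically. So the rank is also $|I|-1$ over $\R(y)$. Cramer's rule then gives a polynomial identity in $(y,\nu)$,
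\[
\lambda_0(y)+\sum_{h\in I}\lambda_h(y)\cdot(\text{row $h$ of \eqref{eq:lin}})=0,
\]
in which each $\lambda$ is, up to sign, a minor (possibly the empty minor $1$) and is positive at $w$.

Substitute $y=(u_1,\dots,u_k)=w+\theta^2v$ and $\nu=x-x^\circ(y)$. Regard all terms as polynomials in the coordinates of the leaf. Lemma \ref{l:cell}(b) gives $\|\lambda/\lambda(w)-1\|=o(1)$ for each multiplier. Every monomial of $\nu$ contains some $u_i$ with $\kappa_i>T$, so \eqref{eq:node} gives $\|\nu_i\|=O(\rho\Lambda/T)=o(r_0)$. The Taylor remainder
\[
R_j=c_j(x)-c_j(x^\circ)-\nabla c_j(x^\circ)\cdot\nu
\]
therefore has norm $o(r_0^2)=o(\tau)$. With sums over the rows in $I$, the identity becomes
\begin{equation}\label{eq:final}
\lambda_0+\sum_{i,\pm}\lambda_i^\pm(r_0\pm\nu_i)+\sum_j\big(\lambda_j(\tau-R_j)+\lambda_jc_j(x)\big)=0 .
\end{equation}

Let $S$ be a bounded even power of the product of the denominators of the leaf coordinates, large enough to clear all denominators in \eqref{eq:final}. Legibility gives $S(\hat z)\ge1/C$. If $\|F-1\|=o(1)$ for one of the polynomials $F$ just considered, then $SF$ is a polynomial in the coins with bounded degree and norm, and with value at least $1/C$ at $\hat z$.

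Multiply \eqref{eq:final} by $S$ and apply $L'$. By \eqref{eq:o1}, the term $\lambda_0$ and each term of the first sum contribute a positive amount. By \eqref{eq:o1} and \eqref{eq:o2}, the $j$th term of the second sum contributes at least $\lambda_j(w)(\tau/C-C\zeta)$. This is positive, because $\tau$ is only polynomially small in $N$. We obtain $0>0$. This proves \eqref{eq:claim}, and with it Proposition \ref{p:post}.\qed

\subsection{Proofs of Section \ref{sec:low}}

\begin{proof}[Proof of Proposition \ref{p:arc}]
An infinite semialgebraic set contains a nonconstant analytic arc $\varphi$ \cite{BCR}. Choose its base point generically. Then $\varphi_i'(0)\ne0$ for some $i$, and for each $f\in\{c_j,1-c_j\}$ the function $f\circ\varphi$ is either identically zero or positive at $0$. Extend $\varphi$ to a complex disc and put, for small $h>0$,
\[
L(p)=\tfrac13\big[p(\varphi(h))+p(\varphi(-h))+\operatorname{Re}p(\varphi(2\mathrm ih))\big].
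\]
Let $F$ be a generator of $\Sigma_d$ composed with $\varphi$, and suppose $F\not\equiv0$. For each factor $f$, the even function $f(\varphi(z))f(\varphi(-z))$ equals $f(\varphi(0))^2(1+O(|z|^2))$. Therefore
\[
F(h)F(-h)\ge F(0)^2e^{-Cdh^2},\qquad|F(2\mathrm ih)|^2\le F(0)^2e^{Cdh^2}.
\]
Take $Cdh^2=\log2$. The arithmetic--geometric mean inequality gives $F(h)+F(-h)\ge|F(2\mathrm ih)|$, so $L$ is a state. With $a=\varphi(0)$,
\[
L\big((x_i-a_i)^2\big)=-\tfrac23\varphi_i'(0)^2h^2+O(h^4)\le-c/d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sing}]
\emph{The exponent.} Let $e$ be the largest violation of \eqref{eq:ex} at $(t,u,v)$. It suffices to treat small $e>0$, and then $|t|\le3$.

If $\beta^2|t|^\ell\le4e$, then $|u^2-v^2|\le5e$. The point is then within $O(e^{1/\ell})$ of one of the points $(0,\pm w,\pm w)\in\Omega$, where $w=\min\{|u|,|v|,1\}$.

Otherwise $|t|\ge e^{1/\ell}$, so $|v|\le e/|t|\le\sqrt e$ and $|u^2+\beta^2t^\ell|\le2e$. This forces $t^\ell<0$. The point is then within $O(\sqrt e)$ of the curve $v=0$, $u=\pm\beta|t|^{\ell/2}$, $-3\le t\le0$. On this curve only the constraint $t+u\ge-1$ can fail. Since $|du/dt|<1/2$, a move of length $O(\sqrt e)$ along the curve restores it.

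Thus $\ell$ is an exponent. The points $(t,0,0)$ with small $t>0$ show that no smaller number is.

\emph{The state.} Put
\[
J=100d,\qquad r=(10/J)^{2/(\ell+2)},\qquad g=r/10,\qquad H=Jr^2 .
\]
Take $d$ so large that $r\le1/6$. Then $H\ge Jr^{1+\ell/2}=10$. For a polynomial $p$, let
\[
\tilde p(t)=\tfrac12\big[p(t,u,0)+p(t,-u,0)\big]\qquad\text{with }u^2=-\beta^2t^\ell .
\]
This is a real polynomial in $t$. Let $L_0(p)$ be the average of $p$ over the four points $(0,\pm r,\pm r)$, and let
\[
L_1(p)=\sqrt{\frac J{2\pi}}\int_{-r}^r\tilde p(\mathrm is)\,e^{J(\mathrm is-g)^2/2}\,ds .
\]
The symmetry $s\mapsto-s$ shows that $L_1$ is real. Over the whole line the weight would integrate to $1$. A Gaussian tail bound and an exact integration give, respectively,
\[
|L_1(1)-1|\le e^{-0.495H}<0.01,\qquad|L_1(t-g)|\le r\sqrt{\frac2{\pi H}}\,e^{-0.495H}<0.02g .
\]
So $L=(L_0+L_1)/(1+L_1(1))$ satisfies $L(1)=1$ and $L(t)\ge g/3=r/30$, which is the claimed value.

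Both $L_0$ and $L_1$ vanish on the ideal generated by $tv$ and $u^2+\beta^2t^\ell-v^2$. It therefore remains to prove $L_0(P)+L_1(P)\ge0$ for every product $P$ of at most $d$ factors $1\pm(t+u)$, $1\pm u$, $1\pm v$.

\emph{Basic estimates.} Put $w=\partial_uP(0,0,0)$ and $F(t)=P(t,0,0)$. For $|z|\le1/2$, the function $\log(1+z)-z$ and its first two derivatives are bounded in modulus by $|z|^2$, $2|z|$ and $4$. Hence
\begin{equation}\label{eq:L0}
L_0(P)\ge e^{-H/100}\cosh(wr).
\end{equation}
If $|t|\le2r$ and $u^2=-\beta^2t^\ell$, then $|u|\le r^{\ell/2}/400\le r/400$, and
\begin{equation}\label{eq:E}
P(t,u,0)=F(t)e^{wu+E}\qquad\text{with }|E|\le6dr|u| .
\end{equation}
Write $\tilde P=F\psi$, where $\psi$ is holomorphic on $|t|<1$.

\emph{Case $|w|\ge2Jr$.} Here $|w|r\ge2H\ge20$. On the path of integration $|F|\le e^{H/100}$, and $|\psi|\le e^{|w|r/200}$ by \eqref{eq:E}. The modulus of the weight integrates to at most $e^{H/200}$. With \eqref{eq:L0}, this gives $|L_1(P)|\le e^{|w|r/2}\le L_0(P)$.

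\emph{Case $|w|<2Jr$.} Now $|wu+E|\le3Jr^{1+\ell/2}/400=3/40$, so $|\psi-1|\le0.1$ on $|t|\le2r$. Put
\[
\Phi(t)=\log F(t)+J(t-g)^2/2 .
\]
Then $\Phi(0)=H/200$ and $|\Phi''-J|\le4d=J/25$ on $|t|\le2r$. In particular $\Phi$ is convex on $[-r,r]$, and for real $y,s\in[-r,r]$,
\begin{equation}\label{eq:Phi}
\big|\Phi(y+\mathrm is)-\Phi(y)-\mathrm is\Phi'(y)+Js^2/2\big|\le Js^2/50 .
\end{equation}
Let $t_0$ minimise $\Phi$ on $[-r,r]$. In the integral of $e^\Phi\psi$ that defines $L_1(P)$, replace the segment from $-\mathrm ir$ to $\mathrm ir$ by the path through $t_0-\mathrm ir$ and $t_0+\mathrm ir$.

Convexity gives $\Phi(y)\le\Phi(0)$ between $0$ and $t_0$. By \eqref{eq:Phi}, the two horizontal sides together contribute at most $\sqrt H\,e^{-0.475H}$ in modulus.

If $|t_0|<r$, then $\Phi'(t_0)=0$. By \eqref{eq:Phi}, the real part of the vertical contribution is at least
\[
e^{\Phi(t_0)}\bigg[\frac1{\sqrt{2\pi}}\int_{-\sqrt H}^{\sqrt H}e^{-s^2/2}\,ds-\Big(\frac{1.1}{\sqrt{0.96}}-1\Big)\bigg]>0 .
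\]
If $|t_0|=r$, strong convexity gives $\Phi(t_0)\le\Phi(0)-0.48H$. The vertical contribution is then at most $2e^{-0.475H}$ in modulus.

In both cases, $H\ge10$ and \eqref{eq:L0} give
\[
L_1(P)\ge-(2+\sqrt H)e^{-0.475H}\ge-e^{-H/100}\ge-L_0(P).
\]
Hence $L$ is a state of degree $d$.
\end{proof}

\end{document}
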